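# Optimal bounds on initial conditions for inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backreaction is known to exclude the $\alpha$-vacua and to limit the effect of other Bogoliubov states on the power spectrum. We extend these statements to every quantum state of a free massless scalar, and to every statistic of the frozen field. Suppose that the energy density is compatible with inflation at some time, and that the observable universe leaves the horizon $N$ e-foldings later. For large $N$ and large de Sitter entropy $S$, the relative entropy between a typical observer's sky and that of the thermal vacuum is then below $0.9\,Se^{-4N}$. For a specially placed observer the bound is of order $Se^{-N}$. Both exponents are optimal, and in the first case we find the optimal coefficient.

## 1. Introduction

Inflation can only proceed if the energy density in excitations of the inflaton obeys

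$$\delta\rho\le 3\xi M_p^2H^2,\qquad \xi\le 1, \tag{1.1}$$

where $M_p$ is the reduced Planck mass. In units of $H^4$ this is a large allowance. Its size is set by the de Sitter entropy $S=8\pi^2M_p^2/H^2$, which is about $5\times10^{10}$ for $H=10^{14}$ GeV. We would like to know how much of the sky can be changed by spending it well.

Kaloper, Kleban, Lawrence, Shenker and Susskind [1] studied this question for the de Sitter-invariant states $|\alpha\rangle$ of [2]. They argued that gravity rules out all but the thermal (Bunch-Davies) vacuum. They also argued that a version of $|\alpha\rangle$ cut off at a scale $\Lambda$ relaxes in $\ln(\Lambda/H)$ e-foldings, so that it is visible only if the duration of inflation is finely tuned. Later work made this quantitative for the power spectrum and bispectrum of homogeneous squeezed states [3–7].

A general state need not be Gaussian, pure or homogeneous. It could hide its signal in high-order correlations, in rare features, or in a small distortion of very many modes. It could also offset the cost of its particles with negative energy density. In this paper we bound all of these possibilities at once.

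### 1.1. Summary

As in [1], we treat the inflaton fluctuation as a free, massless, minimally coupled scalar. We give the observer the entire frozen field in a comoving ball of radius $L$, with unlimited resolution, up to its constant and gradient parts. Let $D$ be the relative entropy of these data with respect to their distribution in the thermal vacuum. Processing the data cannot increase $D$. By Pinsker's inequality, no event has a probability differing from its thermal value by more than $\sqrt{D/2}$.

Suppose that (1.1) holds on average over space during an interval of conformal time $[\eta_1,\eta_2]$, and that the ball leaves the horizon $N$ e-foldings after $\eta_2$. We will show that the mean of $D$ over the observer's position obeys

$$\bar D\le \frac{9\gamma}{16}\,\xi S\,e^{-4N},\qquad \gamma\simeq1.587 . \tag{1.2}$$

For a homogeneous state no average is needed.

Suppose instead that (1.1) holds on average over the observer's own initial patch, of radius $R=|\eta_1|+L$, and that nothing is known outside it. Then

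$$D\le \frac{9\gamma}{2\pi}\Big(\frac{R}{|\eta_2|}\Big)^3\xi S\,e^{-N}. \tag{1.3}$$

Both formulae omit a factor $1+O((\xi S)^{-1/2})+O(e^{-N/2})$, which does not depend on the state. The exact inequalities are (2.15) and (2.17).

We will exhibit states which attain the exponent and coefficient of (1.2), and the exponent of (1.3). A typical observer therefore loses sight of the initial state after $\frac14\ln S$ e-foldings, but the energy constraint guarantees this for every observer only after $\ln S$.

The same argument shows that the thermal vacuum is the only state of locally finite energy which is invariant under even one dilatation. With a larger constant, the bounds also hold on accelerating backgrounds which include slow roll and the mean backreaction of the state.

### 1.2. Outline

In section 2 we derive the two inequalities in de Sitter space and prove the uniqueness statement. In section 3 we apply them to inflation, show that they are optimal, and extend them to other backgrounds. We conclude in section 4. The appendix proves an inequality for functions supported in a ball.

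### 1.3. Notes on previous work

The closest results are those of Kaloper and Scargill [6] and Khan et al. [7]. For homogeneous Bogoliubov states they find that the correction to the power spectrum, or to its band averages, falls as $e^{-2N}$. This is the amplitude corresponding to the exponent in (1.2). Occupation numbers in more general states were constrained in [8].

What is new in (1.2) is that it covers all states and all statistics, sums over all scales, and has the best constant. We also keep the terms in the energy which are linear in the Bogoliubov coefficient. These were debated in [4] and are dropped in [6,7]. The optimality of (1.3) shows that the $e^{-2N}$ law fails for individual observers in inhomogeneous states.

The no-hair theorems of [9] include interactions, which we do not. They establish relaxation of correlators for a dense set of states, without a bound uniform over states of given energy. Uniqueness of the stationary Hadamard state in the presence of a Killing horizon is due to Kay and Wald [10], and the stress tensor in $|\alpha\rangle$ was analyzed in [11]. Our version needs only a discrete symmetry and finite energy.

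We borrow two tools. One is the positive-frequency decomposition used to prove quantum energy inequalities [12]. The other is Gross's logarithmic Sobolev inequality [13]. The result resembles the Bekenstein-type bounds of [14], which concern modular energy or states localized in the region observed.

## 2. General states in de Sitter space

The strategy is to write each measured quantity as the Hermitian part of an approximate annihilation operator, built from the field at the early time. The energy bounds the action of these operators on the state, and this in turn bounds the relative entropy.

### 2.1. States in flat coordinates

*The frozen field*

The metric is $ds^2=a^2(-d\eta^2+d\vec x^2)$ with $a=-1/H\eta$, and the field obeys $(a^2\phi')'=a^2\nabla^2\phi$. With $y=k\eta$, the solution is $\phi_{\vec k}=C_k\,\phi_0(\vec k)+G_k\,\pi_0(\vec k)$, where

$$C_k=\cos y+y\sin y,\qquad G_k=\frac{H^2}{k^3}(\sin y-y\cos y). \tag{2.1}$$

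Here $\phi_0$ is the frozen field at $\eta\to0$ and $\pi_0$ is its conjugate. At any time,

$$\phi_0=a^2(G'\phi-G\phi'),\qquad \pi_0=a^2(C\phi'-C'\phi). \tag{2.2}$$

We will need the estimate

$$a^2\Big(G^2+\frac{G'^2}{k^2}\Big)=\frac{H^2}{k^4}\,\beta(y)\le\frac{\gamma H^2}{k^4}, \tag{2.3}$$

where $\beta=\sin^2y+z^2$, $z=\sin y/y-\cos y$, and $\gamma=\max\beta$.

To find $\gamma$, note that $\beta$ is even, that $\beta(0)=0$ and $\beta(\infty)=1$, and that $d\beta/dy=2(\sin^2y-z^2)/y$. At a critical point $\cot y=1/y\mp1$, and $\beta=2/[1+(1\mp1/y)^2]$. The maximum is thus at the first positive root $y_*\simeq2.043$ of $1/y-\cot y=1$. Since $y_*>2$,

$$\gamma=\frac{2}{1+(1-1/y_*)^2}<\frac85 . \tag{2.4}$$

The zero mode of $\phi$ plays no role, so we work with the smeared derivatives $\partial_\mu\phi$. By a state we mean any state in which these obey the canonical commutation relations in Weyl form and have a two-point distribution. After purification it is represented by a vector $\Psi$.

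*What an observer can measure*

The constant and gradient parts of the curvature perturbation can be removed by a change of coordinates [15]. We therefore take the data to be

$$v_j=\int d^3x\,f_j\,\phi_0,\qquad \int f_j=\int \vec x f_j=0, \tag{2.5}$$

with $f_j$ real, smooth and supported in $|\vec x|<L$. We choose a sequence of $f_j$ with dense span, orthonormal with respect to the thermal spectrum $H^2/2k^3$. The $v_j$ commute, and in the thermal vacuum they are independent unit Gaussians.

Let $p$ be the distribution of $v_1,\dots,v_n$ in the state $\Psi$, and $p_T$ the thermal distribution. Then $D$ is the increasing limit of

$$D_n=\int p\,\ln(p/p_T)$$

as $n\to\infty$. All of our bounds will be independent of $n$.

In the appendix we show that

$$\sum_j|\hat f_j(\vec k)|^2\le\frac{3\pi^2}{2H^2}(kL)^4,\qquad \int\frac{d^3k}{(2\pi)^3}\frac{|\hat f|^2}{k^4}\le\frac{3L}{2H^2}, \tag{2.6}$$

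where $f$ is any normalized combination of the $f_j$.

*Detectors and the energy density*

Choose a smooth real window $g(\eta)$, supported in $[\eta_1,\eta_2]$, with $\int g^2d\eta=1$. Define

$$\Phi_\mu=g\,a\,\partial_\mu\phi,\qquad \tilde\Phi_\mu(\omega,\vec x)=\int d\eta\,e^{i\omega\eta}\,\Phi_\mu(\eta,\vec x).$$

For a solution of the wave equation, smearing in time alone is enough to define an operator. Our measure of energy is

$$U(\vec x)=\sum_{\mu=0}^3\int_0^\infty\frac{d\omega}{2\pi}\,\big\|\tilde\Phi_\mu(\omega,\vec x)\Psi\big\|^2 . \tag{2.7}$$

This is the response of derivatively coupled Unruh detectors, summed over their gaps. It is nonnegative, possibly infinite, and involves no regulator.

In the thermal vacuum the modes are $H(1+ik\eta)e^{-ik\eta}/\sqrt{2k^3}$. With $g_1=g/\eta$, they give

$$U_T=\int\frac{d^3k}{(2\pi)^3}\int_k^\infty\frac{d\nu}{2\pi}\Big[\frac k2|\tilde g(\nu)|^2+\frac1{2k}|\tilde g_1(\nu)-ik\tilde g(\nu)|^2\Big].$$

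This converges because $\tilde g$ and $\tilde g_1$ decay rapidly. By scaling, $U_T=q/\eta_2^4$, where the number $q$ depends only on the shape of the window. In the states $|\alpha\rangle$ there is an additional term containing $\tilde g(\omega-k)$, and $U$ diverges quartically.

Now consider a Hadamard state, whose two-point function differs from the thermal one by a smooth function. The difference is symmetric, since the commutator does not depend on the state. Its contribution to the integrand of (2.7) is therefore even in $\omega$. Parseval's theorem then gives, as in [12],

$$U(\vec x)-U_T=\int d\eta\,g^2a^4\,\delta\rho(\eta,\vec x), \tag{2.8}$$

where $\delta\rho$ is the renormalized energy density minus its thermal value. This identity is exact, whatever the sign of $\delta\rho$.

*Constructing the annihilation operators*

Averaging (2.2) over $\eta$ with weight $g^2$, we can write

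$$v_j=\sum_\mu\int d\eta\,d^3x\,K_j^\mu\,\Phi_\mu,\qquad K_j^0=-g\,aG*f_j,\qquad -\partial_iK_j^i=g\,aG'*f_j. \tag{2.9}$$

Here $*$ denotes multiplication in momentum space. Only the divergence of the real vector $K^i_j$ is fixed, and we will use this freedom below. Keeping the positive frequencies, define

$$b_j=2\sum_\mu\int d^3x\int_0^\infty\frac{d\omega}{2\pi}\,\tilde K_j^{\mu}(\omega,\vec x)^*\,\tilde\Phi_\mu(\omega,\vec x),\qquad I=\sum_{j\le n}\|b_j\Psi\|^2 . \tag{2.10}$$

Then $b_j=v_j+iu_j$, where $u_j$ is another Hermitian smeared field. In particular $[v_i,u_j]=2iQ_{ji}$, for a real matrix $Q$ which is the same in all states. We write $I_T$ for the value of $I$ in the thermal vacuum.

*From operators to probabilities*

We claim that if $I_T<1$, then in every state

$$D_n\le{\cal F}(I,I_T)\equiv\frac12\left(\frac{1+\sqrt{I_T}}{1-\sqrt{I_T}}\right)^2\big(\sqrt I+\sqrt{I_T}\big)^2. \tag{2.11}$$

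The function ${\cal F}$ increases in both arguments, and reduces to $I/2$ when $I_T\ll\min(1,I)$.

To prove this, let $F_j(v)$ be real smooth functions of compact support. The commutator gives

$${\rm Re}\sum_j\langle F_j(v)\Psi|b_j\Psi\rangle=\Big\langle F\cdot v-\sum_{ij}Q_{ji}\,\partial_iF_j\Big\rangle_p . \tag{2.12}$$

The left side is bounded in magnitude by $\sqrt I\,\|F\|$, where norms of functions are taken in $L^2(p)$. By the Riesz theorem it equals $\langle F\cdot s\rangle_p$ for some $s$ with $\|s\|^2\le I$. In the sense of distributions, this says

$$Q\nabla p=(s-v)\,p . \tag{2.13}$$

Apply this first to the thermal vacuum, where $\nabla p=-vp$. With $\Delta=Q-1$ we find $s=-\Delta v$, and so

$${\rm tr}\,\Delta^{\!\top}\Delta\le I_T\equiv\delta^2<1 .$$

It follows that $\|\Delta\|\le\delta$, and that $Q$ is invertible with $\|Q^{-1}\|\le1/(1-\delta)$.

Return to the general state. Since $Q$ is invertible, (2.13) shows that $p$ has a weakly differentiable density, and that

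$$Q\,(v+\nabla\ln p)=s+\Delta v .$$

To bound $X=\|\Delta v\|$, put $F=\Delta^{\!\top}\Delta v$ in (2.12). This is allowed, by truncation, because $v$ has finite second moments. We obtain

$$X^2={\rm tr}\,(Q^{\!\top}\Delta^{\!\top}\Delta)+\langle F\cdot s\rangle_p\le(1+\delta)\delta^2+\delta X\sqrt I .$$

Thus $X\le\delta\sqrt I+\delta\sqrt{1+\delta}$, and

$$\|v+\nabla\ln p\|\le\frac{1+\delta}{1-\delta}\,\big(\sqrt I+\delta\big). \tag{2.14}$$

Gross's inequality [13] states that, in any number of dimensions, the relative entropy of $p$ with respect to the unit Gaussian is at most $\frac12\|v+\nabla\ln p\|^2$. This proves (2.11).

*The typical observer*

Consider an ensemble of states whose mean two-point function is translation invariant, and denote ensemble averages by a bar. One example is a single homogeneous state. Another is a periodic state, with any period, seen from a random point.

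By Bochner's theorem, the mean covariance of $\tilde\Phi_\mu(\omega,\vec x)\Psi$ is the Fourier transform of a positive measure in $\vec k$, whose values are operators on the indices $(\mu,\omega>0)$. Its trace $dU(\vec k)$ has total weight $\bar U$.

In (2.9) we choose $\hat K_j^i=g\,aG'\,ik_i\hat f_j/k^2$. By (2.3),

$$\sum_\mu\int d\eta\,|\hat K_j^\mu(\eta,\vec k)|^2\le\frac{\gamma H^2}{k^4}|\hat f_j(\vec k)|^2 .$$

At fixed $\vec k$, each component is a constant times a real function of $\eta$. Exactly half of this norm therefore lies at $\omega>0$. The Cauchy-Schwarz inequality and (2.6) now give

$$\bar I\le2\int dU(\vec k)\,\frac{\gamma H^2}{k^4}\sum_j|\hat f_j(\vec k)|^2\le3\pi^2\gamma L^4\,\bar U .$$

The powers of $k$ cancel, which is why no cutoff is needed.

(This kernel is not smooth at $\vec k=0$. To repair it, write $f_j=-\partial_iV_j^i$ with $V_j$ smooth and compactly supported, and interpolate smoothly from $ik_i\hat f_j/k^2$ to $\hat V^i_j$ in the region $k<\kappa$. Both are $O(k)$ by (2.5). The $v_j$ are unchanged and the bound changes by $O(\kappa^2)\bar U$, so we may send $\kappa\to0$ at the end.)

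The same estimate applies to $I_T$. Since ${\cal F}$ is concave in $I$, we can average (2.11) and let $n\to\infty$. The result is

$$\boxed{\ \bar D\le{\cal F}\big(3\pi^2\gamma L^4\bar U,\ 3\pi^2\gamma L^4U_T\big)\ } \tag{2.15}$$

whenever the second argument is less than one.

### 2.2. States in a single causal patch

*A local bound*

We now fix the observer at the origin and assume no symmetry. By causality, $G*f$ and $r\equiv aG'*f$ are supported in the ball of radius $R=|\eta_1|+L$ throughout the window. We want $K^i$ to be supported there as well.

Since $\int r=0$, we can solve $-\nabla^2w=r$ in this ball with Neumann boundary conditions. Set $K^i=g\,\partial_iw$ inside and $K^i=0$ outside. This satisfies (2.9) and is linear in $f$.

To estimate its norm, take $w$ to have zero mean on the boundary, and continue it outside as a decaying harmonic function. For boundary data in a multipole $\ell\ge1$, the exterior gradient energy is $(\ell+1)/\ell\le2$ times the least possible interior energy. The gradient energy in all of space is thus at most three times that in the ball, and

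$$\int_{\rm ball}|\nabla w|^2=\int rw\le\left(\int\frac{d^3k}{(2\pi)^3}\frac{|\hat r|^2}{k^2}\right)^{1/2}\left(3\int_{\rm ball}|\nabla w|^2\right)^{1/2}.$$

With (2.3) and (2.6), this gives for any normalized $f$

$$\sum_\mu\int d\eta\,d^3x\,(K^\mu)^2\le3\gamma H^2\int\frac{d^3k}{(2\pi)^3}\frac{|\hat f|^2}{k^4}\le\frac92\gamma L . \tag{2.16}$$

The Gram matrix of the $K_j$ therefore has no eigenvalue above $\frac92\gamma L$. Consequently $\sum_j|(\tilde K_j,W)|^2\le\frac92\gamma L\,\|W\|^2$ for every function $W_\mu(\omega,\vec x)$ on the ball with $\omega>0$.

Take for $W$ the components of $\tilde\Phi_\mu\Psi$ in an orthonormal basis of the Hilbert space, and sum over the basis. We find $I\le18\gamma LE$, where $E=\int_{|\vec x|<R}U\,d^3x$. Hence

$$\boxed{\ D\le{\cal F}\big(18\gamma LE,\ 18\gamma LE_T\big)\ } \tag{2.17}$$

whenever the second argument is less than one.

*Invariant states*

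The dilatation $(\eta,\vec x)\to\lambda(\eta,\vec x)$ is a time translation of the observer's static patch. Suppose that a state is invariant under it for a single $\lambda<1$, and that $E$ is finite in some ball of radius greater than $|\eta_1|$. We claim that the state is the thermal vacuum.

Any compactly smeared derivative of the field has the form $v=\int(f\phi_0+h\pi_0)$, with $f$ and $h$ smooth and compactly supported and $\int f=0$. Normalize $v$ to unit thermal variance. After $m$ dilatations the test functions become $\lambda^{-3m}f(\vec x/\lambda^m)$ and $h(\vec x/\lambda^m)$.

For large $m$ we can build a kernel inside the ball as before, now using both equations in (2.2). The analog of (2.3) is

$$a^2\Big(C^2+\frac{C'^2}{k^2}\Big)=\frac{k^2}{H^2}\Big[\cos^2y+\Big(\sin y+\frac{\cos y}{y}\Big)^2\Big]\le\frac{2}{H^2}\Big(k^2+\frac1{\eta^2}\Big). \tag{2.18}$$

The integrals $\int d^3k\,|\hat f|^2/k^4$ and $\int d^3k\,(k^2+\eta_2^{-2})|\hat h|^2$ converge, and for the rescaled functions they are $O(\lambda^m)$. So are the squared norm of the kernel, $I$ and $I_T$.

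By (2.11) with $n=1$, the relative entropy of the rescaled $v$ tends to zero. By invariance it does not depend on $m$, so it vanishes. Every smeared field thus has its thermal distribution. The expectation values $\langle e^{iv}\rangle$ determine the state, which proves the claim.

The divergence found in [1] for $|\alpha\rangle$ is therefore shared by every other nonthermal invariant state, including mixed and non-Gaussian ones. It is also shared by all states with exactly log-periodic modulations.

## 3. Inflation and the initial state

### 3.1. Counting e-foldings

Let $a_2=a(\eta_2)$. The observed ball leaves the horizon $N$ e-foldings after the window closes, where $e^{-N}=a_2HL$. If the mean energy density obeys (1.1) during the window, then (2.8) gives

$$L^4\bar U\le\Big(\frac{3\xi S}{8\pi^2}+q\Big)e^{-4N},\qquad L^4U_T=q\,e^{-4N}. \tag{3.1}$$

Inserting this in (2.15) gives (1.2). By (2.4), the coefficient $9\gamma/16$ is less than $9/10$.

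If instead (1.1) holds on average over the initial patch, then

$$LE\le\frac{4\pi}3\Big(\frac R{|\eta_2|}\Big)^3\Big(\frac{3\xi S}{8\pi^2}+q\Big)e^{-N}, \tag{3.2}$$

and (2.17) gives (1.3).

For $H=10^{14}$ GeV the two thresholds are $\frac14\ln S\simeq6$ and $\ln S\simeq25$. At $N=9$, the probability of any outcome of any test by a typical observer is within $0.01$ of its thermal value. Between the thresholds a signal is possible, but by Markov's inequality at most a fraction $\bar D$ of observers have $D>1$. In this range a signal requires that the state be tuned to our position.

### 3.2. States which saturate the bounds

We use coherent states, obtained by shifting the thermal vacuum by a classical solution. For these, $\delta\rho$ is the classical energy density and $D=\frac12\sum_j\langle v_j\rangle^2$.

*A standing wave*

Take the solution $\sqrt2\,\chi(\eta)\cos(\vec k\cdot\vec x+\theta)$. A randomly placed observer sees a uniformly distributed $\theta$. With ${\cal E}=a^2(\chi'^2+k^2\chi^2)$,

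$$\bar U-U_T=\frac12\int g^2{\cal E}\,d\eta,\qquad \bar D=\frac12\chi(0)^2\sum_j|\hat f_j(\vec k)|^2 .$$

By (2.2) and the Cauchy-Schwarz inequality,

$$\max_\chi\frac{\chi(0)^2}{{\cal E}(\eta)}=a^2\Big(G^2+\frac{G'^2}{k^2}\Big). \tag{3.3}$$

Choose $k=y_*/|\eta_2|$, and let $\chi$ attain this maximum at $\eta_2$. Then $\chi(0)^2=\gamma H^2{\cal E}(\eta_2)/k^4$. The first inequality in (2.6) is saturated as $kL\to0$, as we show in the appendix. Therefore

$$\lim_{L\to0}\frac{\bar D}{L^4(\bar U-U_T)}=\frac{3\pi^2\gamma}{2}\,\frac{{\cal E}(\eta_2)}{\int g^2{\cal E}\,d\eta}. \tag{3.4}$$

For every window this attains the power $L^4$. For a short window the last factor is arbitrarily close to one, and we may then take the amplitude large enough that $\bar U\gg U_T$. No smaller constant can thus replace $\gamma$ in (1.2) or (2.15) for all windows.

*A focused pulse*

Now take $\phi_0=AH\psi(\vec x/L)$ and $\pi_0=0$, where $\psi\neq0$ is smooth and supported in the unit ball. At early times this is an incoming wave aimed at the observer. The test function $(\nabla^2\psi)(\vec x/L)$ satisfies (2.5) and has nonzero overlap with $\phi_0$. By scale invariance, $D\ge c_1A^2$ with $c_1>0$ independent of $L$.

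By (2.18), at each time in the window and for $L<|\eta_2|$,

$$\int d^3x\,a^4\delta\rho\le A^2L^6\int\frac{d^3k}{(2\pi)^3}|\hat\psi(\vec kL)|^2\Big(k^4+\frac{k^2}{\eta^2}\Big)\le\frac{c_2A^2}{L}. \tag{3.5}$$

The constraint (1.1), averaged over the patch, therefore allows $A^2$ of order $\xi Se^{-N}$. This attains (1.3) up to a constant. The largest allowed feature has an amplitude falling as $e^{-N/2}$, much more slowly than the $e^{-2N}$ of [6,7].

The resulting time, $\ln S$ e-foldings, has the form of the scrambling time of [16]. The pulse starts with physical momentum of order $He^N$. If one separately forbids excitations above a scale $\Lambda$, it is available only for $N\lesssim\ln(\Lambda/H)$, which is the estimate of [1].

### 3.3. Slow roll and backreaction

When $\xi$ is not small, the excitations change the expansion. Let us therefore allow any smooth scale factor such that, from $\eta_1$ onward, ${\cal H}=a'/a$ is positive and nondecreasing. We assume that the Hubble rate ${\cal H}/a$ never exceeds $H$ and tends to a positive limit, so that all modes freeze. The scale factor may solve the Friedmann equation with the mean energy of the state included.

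In place of the thermal vacuum, take any homogeneous Gaussian Hadamard state with zero mean whose frozen spectrum is at least $H_*^2/2k^3$. We claim that (2.15) and (2.17) still hold, with

$$\gamma\to12\,H^2/H_*^2 . \tag{3.6}$$

Define $G$ by the first equation in (2.2). The de Sitter form of the background entered the derivation only through (2.3) and (2.6). The proof of (2.6) goes through with $H_*$ in place of $H$. By (3.3), it remains to show that every real mode solution obeys $\chi(0)^2\le12H^2{\cal E}(\eta)/k^4$.

Let $\sigma={\cal H}/k$, and suppose first that $\sigma\ge\frac12$. The quantity $\chi'^2+k^2\chi^2$ has derivative $-4{\cal H}\chi'^2\le0$. Since $a\ge{\cal H}/H$,

$$\chi(0)^2\le\frac{{\cal E}}{a^2k^2}\le\frac{4H^2{\cal E}}{k^4}. \tag{3.7}$$

If $\sigma<\frac12$, define

$$Y={\cal E}+2{\cal H}a^2\chi\chi'=(1+\sigma c)\,{\cal E},\qquad c=\frac{2ka^2\chi\chi'}{{\cal E}}\in[-1,1].$$

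The equation of motion gives $Y'=2{\cal H}'a^2\chi\chi'$. Because $\sigma'\ge0$,

$$\frac{Y'}Y=\frac{\sigma'c}{1+\sigma c}\le\frac{\sigma'}{1+\sigma}.$$

Thus $Y/(1+\sigma)$ does not increase, and it starts no higher than ${\cal E}(\eta)$. When $\sigma$ reaches $\frac12$ we have ${\cal E}\le2Y\le3{\cal E}(\eta)$. Applying (3.7) at that time completes the proof.

The replacement (3.6) raises the threshold for a typical observer by about $\frac12+\frac12\ln(H/H_*)$ e-foldings.

## 4. Conclusions

The fine tuning found in [1] cannot be avoided by a more elaborate state of the free field, or by a better statistic. The energy density over one interval of time bounds all the information in the frozen field. A visible signal requires either that the observable universe left the horizon within about $\frac14\ln S$ e-foldings of that interval, or that the state was aimed at us. After about $\ln S$ e-foldings the second option is gone as well.

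### 4.1. Interactions

Our bounds apply to arbitrary nonlinear functions of the data (2.5), but they assume free evolution on a homogeneous background until the modes freeze. They do not cover interactions inside the horizon, which can enhance the bispectrum of an excited state [5]. Nor do they cover mechanisms which create new excitations after $\eta_2$.

The derivation uses linearity in two places: the representation (2.9), and the fact that $Q$ does not depend on the state. Whether a bound of the same form survives in a weakly interacting theory is an open question.

## Appendix A.

Here we prove (2.6). The Bessel basis which appears is related to the one used for the fractional Laplacian on a ball [17].

Let $f$ be a smooth complex function supported in $|\vec x|<L$, with vanishing zeroth and first moments. Let ${\cal N}=\int d^3k\,|\hat f|^2/k^3$. The Jacobi-Anger expansion of the plane wave in Chebyshev polynomials $T_m$ gives, for a unit vector $\vec n$,

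$$\hat f(k\vec n)=\sum_{m\ge2}J_m(kL)\,c_m(\vec n),\qquad c_m=2(-i)^m\int d^3x\,f\,T_m(\vec n\cdot\vec x/L). \tag{A.1}$$

The terms $m=0,1$ vanish by the moment conditions. The $c_m$ decay rapidly with $m$, since $f$ is smooth.

Each $c_m$ contains only the harmonics $\ell=m,m-2,\dots$, which span a space of dimension $(m+1)(m+2)/2$. By the addition theorem,

$$|c_m(\vec n)|^2\le\frac{(m+1)(m+2)}{8\pi}\,\|c_m\|^2 ,$$

with the norm taken on the unit sphere.

For $m-m'$ odd, $c_m$ and $c_{m'}$ are orthogonal by parity. For $m-m'$ even, $\int_0^\infty J_mJ_{m'}\,dx/x=\delta_{mm'}/2m$. Hence ${\cal N}=\sum_m\|c_m\|^2/2m$, and the Cauchy-Schwarz inequality gives

$$|\hat f(\vec k)|^2\le\frac{{\cal N}}{4\pi}\sum_{m\ge2}m(m+1)(m+2)\,J_m(kL)^2 . \tag{A.2}$$

Next apply Parseval's theorem to the first two $\theta$ derivatives of $e^{ix\sin\theta}=\sum_{m\in\mathbb Z}J_m(x)e^{im\theta}$. This gives $\sum m^2J_m^2=x^2/2$ and $\sum m^4J_m^2=3x^4/8+x^2/2$. Subtracting,

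$$\sum_{m\ge2}2m^2(m^2-1)\,J_m(x)^2=\frac38x^4 .$$

Since $m(m+1)(m+2)\le2m^2(m^2-1)$ for $m\ge2$, we arrive at

$$|\hat f(\vec k)|^2\le\frac{3}{32\pi}(kL)^4\,{\cal N}. \tag{A.3}$$

A normalized combination of the $f_j$ has ${\cal N}=16\pi^3/H^2$. (In section 3.3 it has ${\cal N}\le16\pi^3/H_*^2$.) Choosing its coefficients proportional to $\hat f_j(\vec k)^*$ gives the first inequality in (2.6).

For the second, write

$$\frac1{k^4}\le\frac{L}{2k^3}+\frac{(1-kL/2)_+}{k^4},$$

and use (A.3) in the last term. Then $\int d^3k\,|\hat f|^2/k^4\le(\frac12+\frac14)L\,{\cal N}$, which is the stated bound.

Finally, consider the six distributions $\partial_i\partial_j(L^2-\vec x^2)_+^{1/2}$. Their transforms are proportional to $J_2(kL)\,n_in_j$, so they span the $m=2$ term of (A.1). Shrinking them slightly and smoothing gives allowed test functions, which converge to them both in ${\cal N}$ and pointwise in $\vec k$. It follows that

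$$\sum_j|\hat f_j(\vec k)|^2\ge\frac{96\pi^2}{H^2}J_2(kL)^2=\frac{3\pi^2}{2H^2}(kL)^4\,\big[1+O(k^2L^2)\big],$$

which is the saturation used in section 3.2.
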